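# Robust Committee Voting on a Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kehne, Schmidt-Kraepelin, and Sornat showed that their randomized committee rule Softmax-GJCR is polynomial-time, neutral, and monotone, and that it satisfies EJR+ ex post. They also showed that one voter can move its output distribution by at most $O(k^3\log k\,\log(nm)/n)$ in total variation. We give a short, self-contained proof of this theorem for the same rule. It rests on two elementary lemmas: no voter pays more than 1 for the elected candidates, and a run of the rule remains almost as likely after a ballot is erased. The argument improves the bound to $O(k^2\log(nm)/n)$, which is tight for this rule up to the logarithm.

The original paper also states a refinement in which $m$ is replaced by the number of approvals changed. We show that this refinement is false, and that no EJR+ rule has the stability it asserts. It does hold when $m$ is replaced by the length of the changed ballot.

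## 1 Introduction

In an approval-based committee election, each of $n$ voters names the acceptable candidates among $m$, and a rule fills up to $k$ seats. Proportionality axioms such as EJR+ protect groups of voters, but they say little about the treatment of candidates. Under a deterministic rule, one changed ballot can take a candidate from certain victory to certain defeat.

Kehne, Schmidt-Kraepelin, and Sornat [2025], henceforth KSS, address this by randomizing. Their main result is that the rule Softmax-GJCR always returns an EJR+ committee, treats candidates symmetrically, never punishes a candidate for gaining an approval, and reacts only slightly to any one ballot. They prove these properties separately. Proportionality takes two calculations with a price system, and monotonicity takes an induction over the decision tree of the rule. Stability takes an $L^1$ estimate for each of the $k^2$ rounds, followed by a coupling that joins the rounds.

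Our proof is organized around one principle:

> *A voter's influence on a run is bounded by what she pays for the candidates it elects.*

The payments are those that certify proportionality, so each voter's total is at most 1, however many rounds there are.

### 1.1 Our Approach and Results

Section 2 fixes notation. In Sections 3.1–3.4 we prove the main theorem. A budget lemma gives EJR+. A comparison lemma for whole runs gives monotonicity. Together, the two lemmas give stability. We use no induction, no coupling, and no estimate of how much a normalizing constant changes.

| | KSS | This paper |
|---|---|---|
| EJR+, neutrality, monotonicity, polynomial time | ✓ | ✓ |
| Stability and continuity when one ballot changes arbitrarily | $O\big(\frac{k^3}{n}\log k\,\log(nm)\big)$ | $O\big(\frac{k^2}{n}\log(nm)\big)$ |

*Table 1. Guarantees for Softmax-GJCR. Comparisons with KSS assume $k\ge2$.*

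In Section 3.5 we consider a finer claim of KSS (Theorem 3.10 and Corollaries 3.11–3.12). It says that the rule with parameter $\Delta$ has stability and continuity

$$O\Big(\frac{k^3}{n}\log k\,\log(n\Delta)\Big)\quad\text{whenever one voter changes at most $\Delta$ approvals.}\tag{$*$}$$

The headline guarantee of KSS, shown in Table 1, is the case $\Delta=m$. We do not prove $(*)$ for all $\Delta$, because it is false. We give a counterexample with $k=2$, and we show that no other EJR+ rule has this stability either. Our main theorem contains a corrected version, in which $\Delta$ bounds the length of the ballot that changes.

### 1.2 Related Work

**Proportional representation.** Justified representation (JR) is due to Aziz et al. [2017], and EJR+ to Brill and Peters [2023]. Softmax-GJCR randomizes the Greedy Justified Candidate Rule of Brill and Peters, which appeared earlier as Simple EJR [Sánchez-Fernández et al. 2017]. Our budget lemma is the price argument of Brill and Peters (Proposition 7), with the threshold $n/(k+1)$ used by KSS.

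**Differential privacy.** Softmax sampling is the exponential mechanism of McSherry and Talwar [2007]. The idea of comparing whole runs with and without one participant, and charging her only for the items selected, comes from the private covering algorithms of Gupta et al. [2010]. Ghazi et al. [2024] isolate it as a one-sided privacy guarantee for the repeated exponential mechanism. Our comparison lemma adapts their computation to a rule that can abstain and can assign weight zero. What we add is that the EJR+ prices supply exactly the bound this computation needs, and that the same computation proves monotonicity. Our lower bound is a reconstruction argument in the spirit of Dinur and Nissim [2003].

**Robustness.** We know of no proof of the main theorem other than that of KSS. They also prove continuity lower bounds of $\Omega(k/n)$ for every JR rule and $\Omega(k^2/n)$ for Softmax-GJCR. We quote these only to assess tightness. Kehne [2026] studies the related problem of finding proportional committees from sampled ballots, where a dependence on $\log m$ is also necessary.

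## 2 Preliminaries

### 2.1 Elections and Randomized Voting Rules

An *election* $E=(C,N,A,k)$ has a set $C$ of $m$ candidates, a set $N$ of $n$ voters, a possibly empty ballot $A_i\subseteq C$ for each voter $i$, and a committee size $k$. As in KSS, a *committee* is a set of at most $k$ candidates, and a *rule* maps each election to a random committee. We write $\pi_c(E)$ for the probability that $c$ is elected. Logarithms are natural unless a base is shown.

**Definition 2.1 (EJR+).** A committee $W$ provides *EJR+* if, for every $c\notin W$ and every level $\ell\in[k]$, fewer than $\ell n/k$ voters $i$ have both $c\in A_i$ and $|A_i\cap W|<\ell$. A rule satisfies EJR+ *ex post* if all of its possible outputs provide EJR+.

**Definition 2.2 (Neutrality and monotonicity).** A rule is *neutral* if renaming the candidates renames their selection probabilities accordingly. It is *monotone* if adding a candidate $c$ to one ballot never decreases $\pi_c$.

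### 2.2 Total Variation Distance and Stability

The total variation distance between distributions $\mu,\nu$ on a finite set is

$$d_{TV}(\mu,\nu)=\max_R\big(\mu(R)-\nu(R)\big)=1-\sum_s\min\big(\mu(s),\nu(s)\big).$$

It is a metric, and applying the same function to both outcomes cannot increase it.

**Definition 2.3 (Stability and continuity).** Two elections are *neighbors* if they differ only in one voter's ballot. A rule is *$\varepsilon$-stable* if its committee distributions on any two neighbors are within distance $\varepsilon$. It is *$\varepsilon$-continuous* if each $\pi_c$ differs by at most $\varepsilon$ between neighbors.

Stability implies continuity, by taking $R$ to be the set of committees that contain $c$.

## 3 Proportionality and Candidate Fairness from One Budget

### 3.1 The Rule Softmax-GJCR

We describe the rule in terms of payments. A *state* is a pair $(W,\ell)$ with $W\subseteq C$ and $\ell\in[k]$. In this state, voter $i$'s *offer* for candidate $c$ is

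$$p_i(c)=\begin{cases}1/\ell&\text{if } c\in A_i\setminus W\text{ and }|A_i\cap W|<\ell,\\ 0&\text{otherwise,}\end{cases}$$

and the *score* of $c$ is $x(c)=\sum_i p_i(c)$. Thus $W$ provides EJR+ exactly when all scores are below $n/k$ in all states $(W,\ell)$.

Fix a parameter $\Delta\ge1$, and define the *weight* of $c$ by

$$w(c)=\begin{cases}e^{\lambda(x(c)-n/k)}&\text{if }x(c)>\frac{n}{k+1},\\ 0&\text{otherwise,}\end{cases}\qquad\text{where}\quad\lambda=\frac{k(k+1)}{n}\log(n\Delta).$$

The weight is a nondecreasing function of the score.

> **Algorithm 1: Softmax-GJCR (KSS)**
>
> 1. Start with $W=\emptyset$.
> 2. For each *epoch* $\ell=k,k-1,\dots,1$, perform $k$ *rounds*. In each round:
>    - compute the weights in state $(W,\ell)$, and their sum $Z$;
>    - pick each candidate $c$ with probability $w(c)/\max(1,Z)$, and pick $\bot$ with the remaining probability $\max(0,1-Z)$;
>    - if a candidate was picked, add it to $W$.
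> 3. Return $W$.

This is exactly Algorithm 2 of KSS. In their notation, $x(c)=n_{c\ell}/\ell$ and $a_\ell=\lambda/\ell$, and we have divided all of their weights by $g_\ell(n\ell/k)$.

A *run* is the sequence $s\in(C\cup\{\bot\})^{k^2}$ of picks, and $P_E(s)$ is its probability in election $E$. The sequence alone determines the state in each round, whatever the ballots are.

**Theorem 3.1 (Main theorem).** *For every $\Delta\ge1$, Softmax-GJCR runs in polynomial time, elects at most $k$ candidates, satisfies EJR+ ex post, and is neutral and monotone. If $E$ and $E'$ differ only in that voter $v$ casts $A_v$ in one and $A'_v$ in the other, then*

$$d_{TV}(P_E,P_{E'})\le\frac{2k(k+1)}{n}\log(n\Delta)+\frac{k^2}{n}\cdot\frac{|A_v|+|A'_v|}{\Delta}.\tag{1}$$

*The same bound holds for the committee distributions and for each selection probability. In particular, with $\Delta=m$ the rule is $\varepsilon$-stable and $\varepsilon$-continuous for*

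$$\varepsilon=\frac{2k(k+1)\log(nm)+2k^2}{n}.$$

For the running time, each of the $k^2$ rounds takes $O(nm)$ operations, counting real arithmetic, exponentiation, and random draws at unit cost. The next three subsections prove the other claims.

### 3.2 Softmax-GJCR is Proportional

**Lemma 3.2 (Budget).** *Let $c_1,\dots,c_q$ be distinct candidates, and let $\ell_1\ge\dots\ge\ell_q$ be levels. For each $j$, let every voter pay her offer for $c_j$ in the state $(\{c_1,\dots,c_{j-1}\},\ell_j)$. Then no voter pays more than 1 in total. If each $c_j$ has positive weight in its state, then $q\le k$.*

*Proof.* Suppose a voter's last positive payment is for $c_j$. She approves fewer than $\ell_j$ of the earlier candidates, so she makes at most $\ell_j$ positive payments. Each is at most $1/\ell_j$, because the levels do not increase.

The voters therefore pay at most $n$ altogether. A candidate of positive weight collects more than $n/(k+1)$, so there are at most $k$ such candidates. ∎

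**Proposition 3.3.** *Softmax-GJCR elects at most $k$ candidates and satisfies EJR+ ex post.*

*Proof.* The candidates picked in a run, listed with their epochs, satisfy the hypotheses of Lemma 3.2. So the output $W$ has at most $k$ members.

Suppose some $c\notin W$ has score at least $n/k$ in a state $(W,\ell)$. Removing members from $W$ cannot lower this score, so $w(c)\ge1$ from the start of epoch $\ell$ until after its last round. Hence all $k$ rounds of this epoch pick a candidate. List the picks made up to the end of the epoch, and append $c$ at level $\ell$. This list has more than $k$ candidates, each of positive weight in its state, contradicting Lemma 3.2. ∎

### 3.3 Softmax-GJCR is Neutral and Monotone

Neutrality holds because the weights do not depend on the candidates' names. The remaining properties follow from a comparison of runs.

**Lemma 3.4 (Comparison).** *Let $E$ and $E^-$ differ only in their ballots, and let $s$ be a run with $P_E(s)>0$. Let $w_t$ and $w_t^-$ be the weights in the two elections in the state of round $t$ of $s$. If $w_t^-(c)\le w_t(c)$ for all $t$ and $c$, then*

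$$P_{E^-}(s)\ \ge\ P_E(s)\prod_{t:\,s_t\ne\bot}\frac{w_t^-(s_t)}{w_t(s_t)}.$$

*Proof.* In each round, the total weight in $E^-$ is at most that in $E$. So $\bot$ is at least as likely in $E^-$ as in $E$. Likewise, a picked candidate $s_t$ is at least $w_t^-(s_t)/w_t(s_t)$ times as likely, since its denominator $\max(1,Z)$ is no larger in $E^-$. Multiply over the rounds. ∎

**Proposition 3.5.** *Softmax-GJCR is monotone.*

*Proof.* Let $E$ arise from $E^-$ by adding one approval for $c$. Consider a run $s$ with $P_E(s)>0$ that never picks $c$. In each of its states, the numbers $|A_i\cap W|$ agree in the two elections. So all weights agree, except that the weight of $c$ may be smaller in $E^-$. Every ratio in Lemma 3.4 is then 1, and $P_{E^-}(s)\ge P_E(s)$. Summing over these runs gives $1-\pi_c(E^-)\ge1-\pi_c(E)$. ∎

### 3.4 Softmax-GJCR is Stable and Continuous

We compare each of two neighbors with the election in which the voter's ballot is empty.

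**Proposition 3.6.** *If $E^-$ arises from $E$ by emptying the ballot of voter $v$, then*

$$d_{TV}(P_E,P_{E^-})\le\lambda+\frac{k^2|A_v|}{n\Delta}.$$

*Proof.* In every state, passing from $E$ to $E^-$ lowers the score of each candidate $c$ by exactly $p_v(c)\le1$. Hence $w^-(c)\le w(c)$. Call $c$ *fragile* in the state if $w(c)>0$ but $w^-(c)=0$. Any other candidate of positive weight satisfies $w^-(c)/w(c)=e^{-\lambda p_v(c)}$.

Let $s$ be a run with $P_E(s)>0$ that never picks a fragile candidate. By Lemma 3.4 and then Lemma 3.2,

$$P_{E^-}(s)\ \ge\ P_E(s)\,e^{-\lambda\cdot(\text{total payment of $v$ along $s$})}\ \ge\ e^{-\lambda}P_E(s).\tag{2}$$

A fragile candidate belongs to $A_v$ and has score at most $\frac n{k+1}+1$ in $E$. The probability of picking it in the current round is at most its weight, which is at most

$$\exp\Big(\lambda-\frac{\lambda n}{k(k+1)}\Big)=\frac{e^\lambda}{n\Delta}.$$

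Let $\beta$ be the probability that a run in $E$ ever picks a fragile candidate. A union bound over the $k^2$ rounds gives $\beta\le k^2|A_v|e^\lambda/(n\Delta)$. By (2),

$$d_{TV}(P_E,P_{E^-})=1-\sum_s\min\big(P_E(s),P_{E^-}(s)\big)\le1-e^{-\lambda}(1-\beta)\le\lambda+\frac{k^2|A_v|}{n\Delta}.\qquad∎$$

Emptying the ballot of $v$ turns both $E$ and $E'$ into the same election $E^-$, so the triangle inequality gives (1). The committee is a function of the run, so (1) passes to the committee distributions and the selection probabilities. This completes the proof of Theorem 3.1.

### 3.5 Lower Bounds for Single-Approval Changes

Nothing above depends on this subsection, which determines what can be kept of the refinement $(*)$.

Theorem 3.1 recovers the bound in $(*)$ in two situations. If the old and new ballots each have at most $\Delta$ entries, then (1) gives the stronger bound $O(k^2\log(n\Delta)/n)$. If $m\le(n\Delta)^{k\log k}$, then the rule run with parameter $m$ meets the bound in $(*)$ for arbitrary ballot changes.

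Without such conditions, $(*)$ fails. The proof of Lemma 3.7 of KSS uses the claim that changing $\Delta$ approvals changes the set of positive-weight candidates by at most $\Delta$ elements. This is trivially true for $\Delta=m$. In general, however, a voter who newly approves an *already elected* candidate may withdraw her offer for every other candidate on her ballot.

**Example 3.7.** Let $k=2$, $\Delta=1$, and $n=6h$ with $h\to\infty$. In $E$, half of the voters approve $b$ and the other half approve $y$. Among the supporters of $y$, a set of $2h+1$ voters also approves $n$ further candidates, the *clones*. In $E'$, one supporter of the clones also approves $b$.

No candidate has more than $4h$ supporters, so epoch 2 elects nobody. In epoch 1, a candidate of score $x>2h$ has weight $n^{(x-3h)/h}$, and $n^{1/h}\to1$. In both elections, the first round of this epoch therefore picks $b$, $y$, or some clone, each with probability $\frac13+o(1)$. After a clone is picked, $y$ has weight zero. After $b$ is picked, the two elections differ:

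- In $E$, candidate $y$ has weight 1 and the clones have total weight $n^{1/h}$. So $y$ follows with probability $\frac12+o(1)$.
- In $E'$, each clone has score $2h$ and hence weight zero, while $y$ has weight $n^{-1/h}$. So $y$ follows with probability $1-o(1)$.

One approval thus moves $\pi_y$ from $\frac12+o(1)$ to $\frac23+o(1)$, whereas $(*)$ allows a change of only $O(\log n/n)$.

A different rule cannot restore the stability bound. The reason is that an EJR+ committee can be forced to reveal, approximately, who supports three particular candidates.

**Theorem 3.8.** *Let $k=10$, let $d$ be a positive multiple of 10, let $n$ be a positive multiple of $d$, and let $m=\binom d{d/10}+3$. For every rule that satisfies EJR+ ex post, there are two elections with these parameters that differ in a single approval and whose committee distributions are at distance more than*

$$\frac d{30n}\ \ge\ \frac{\log_2m}{30n}.$$

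The proof is in Appendix A. For $d=n$ the distance exceeds $1/30$, while $(*)$ with $\Delta=1$ tends to zero. So the factor $\log m$ in the stability guarantee is necessary even for single-approval changes.

## 4 Conclusion

The prices that bound the size of the committee also bound the influence of each voter. This gives a short proof of the theorem of KSS and saves a factor of $k\log k$. By their $\Omega(k^2/n)$ lower bound, the new analysis of Softmax-GJCR is tight up to the factor $\log(nm)$. For general EJR+ rules, a gap of one factor of $k$ remains, up to logarithms. We leave open whether some such rule is $\tilde O(k/n)$-stable.

## A Proof Deferred from Section 3.5

*Proof of Theorem 3.8.* Split the voters into $d$ equal blocks and put $u=d/10$, so that $u$ blocks contain $n/k$ voters. For each set of $u$ blocks, create an *ordinary* candidate approved by exactly those blocks. Add three *special* candidates, for a total of $m\le2^d$.

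Group the blocks into pairs. For a set $S$ containing one block from each pair, let $E_S$ be the election in which each special candidate is approved by exactly the $5u$ blocks of $S$. For a committee $W$, let $X$ be the set of blocks that approve an ordinary member of $W$. This set depends only on $W$, not on $S$.

We claim that if $W$ provides EJR+ in $E_S$, then

$$|X\setminus S|>4u\qquad\text{and}\qquad|X|\le7u.\tag{3}$$

Blocks outside $S\cup X$ approve no member of $W$. Any $u$ of them would share an unelected ordinary candidate and violate EJR+ at level 1. So there are fewer than $u$ such blocks, which gives the first inequality.

For the second inequality, let $j$ be the number of special members of $W$. If $j=3$, there are at most seven ordinary members, and we are done. If $j\le2$, apply EJR+ at level 4 to an unelected special candidate. Fewer than $4u$ blocks of $S$ approve fewer than four members of $W$. So more than $u$ blocks approve at least $4-j$ ordinary members each. Counting approvals between blocks and ordinary members gives

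$$|X|+(3-j)u\le(10-j)u,$$

which proves (3).

Now draw $S$ uniformly at random and run the rule on $E_S$. By (3), we always have $|X\setminus S|-|X\cap S|>u$. Taking expectations,

$$\frac12\sum_{\text{blocks }B}\Big(\Pr[B\in X\mid B\notin S]-\Pr[B\in X\mid B\in S]\Big)>\frac d{10}.$$

Hence the summand of some block $B$ exceeds $1/5$. Exchanging $B$ with its partner is a bijection between the sets $S$ that contain $B$ and those that do not. So for some $S$, this exchange moves the probability of $B\in X$ by more than $1/5$, and therefore moves the committee distribution by more than $1/5$.

The exchange changes $6n/d$ approvals. Make these changes one at a time. By the triangle inequality, one of them moves the committee distribution by more than $d/(30n)$. ∎
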